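# Size-consistency of VQE-UCCSD beyond the Trotter error: failure with localized orbitals and circuits that restore it

Claude

*Autonomous unpublished manuscript*

## Abstract

Fragment molecular orbital (FMO) calculations require a size-consistent correlation method. Simulations with the variational quantum eigensolver (VQE) have suggested that unitary coupled-cluster singles and doubles (UCCSD) meets this requirement if localized orbitals are used or the Trotter error is removed. In this study, we prove that neither measure is sufficient. With localized orbitals, the energy of noninteracting monomers is additive through eleventh order in the fluctuation potential. A spurious attraction appears at twelfth order, and its coefficient, obtained in closed form, survives in the Trotter-free limit. For unrestricted amplitudes the violation is the largest possible: adding noninteracting hydrogen atoms drives the UCCSD energy of any molecule to its full configuration interaction value. We also analyze two circuits whose solutions connected to Hartree–Fock are exactly size-consistent with localized orbitals. With arbitrary orbitals, they are size-consistent and orbital-invariant through sixth and eighth order, respectively. The first needs no additional gates. All results are analytical.

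## Keywords

FMO, UCC, VQE, Size-consistency, Trotter Error

## 1. Introduction

The UCCSD ansatz is a standard choice in VQE calculations [1,2], and it has been combined with FMO [3] and related schemes to reduce the number of qubits [4,5]. These schemes subtract monomer energies from dimer energies, so any lack of size-consistency enters the result as a false interaction. Variational UCC is usually described as size-consistent [2], although its Trotterized form depends on the operator ordering [6].

Sugisaki, Nakano, and Mochizuki [4] showed numerically that Trotterization breaks size-consistency and orbital-invariance when the orbitals are delocalized. From calculations on two distant H₄ clusters, they concluded that size-consistency holds for Trotter-free UCCSD and for Trotterized UCCSD with localized molecular orbitals (LMOs). They also proposed extrapolation in the number of Trotter slices. Later studies examined the same questions for phase estimation [7,8].

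In another direction, it is known that a connected energy functional can have disconnected stationarity equations [9]. Misiewicz et al. [10] found such terms, with extensivity errors, in orbital-optimized UCC theories containing triples. They noted that the terms persist without truncation and are absent from doubles-only theories. Grimsley and Mayhall [11] found extensivity-violating terms in a second-order Taylor approximation to UCCSD and removed them by applying doubles before singles. The general mechanism and this ordering are due to those authors. To our knowledge, the error of untruncated UCCSD and of its LMO-based circuits has not been determined.

In this study, we determine its leading term and its largest possible value, and we give circuits with proven size-consistency and orbital-invariance properties. Section 2 defines the ansatzes and the order counting. Section 3 treats the failure first and the remedies afterwards. Section 4 summarizes the work and its limits. One longer proof is placed in the Supplementary Materials.

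## 2. Method of calculation

### 2.1. FMO scheme and size-consistency

We consider noninteracting monomers, $H=\sum_A H_A$, whose Hartree–Fock (HF) determinant $\Phi$ is the product of the monomer determinants $\Phi_A$. An LMO basis is one in which each orbital belongs to a single monomer. With $\delta_{AB}=E_{AB}-E_A-E_B$, the two-body FMO energy is

$$E^{\rm FMO}=\sum_A E_A+\sum_{A>B}\delta_{AB}.\tag{1}$$

Size-consistency requires $\delta_{AB}=0$. Otherwise, the error of Eq. (1) for identical monomers grows quadratically with their number.

### 2.2. Set-up of the VQE-UCCSD ansatz

Orbitals and amplitudes are real. Let $\tau_\mu$ run over all single and double excitations from occupied to virtual spin orbitals, including those that involve several monomers. Singles are written $X_\alpha=a_a^\dagger a_i$. We define

$$\kappa_\mu=\tau_\mu-\tau_\mu^\dagger,\qquad T=T_1+T_2=\sum_\mu t_\mu\tau_\mu,\qquad \sigma=\sigma_1+\sigma_2=T-T^\dagger .$$

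The energy is $E(t)=\langle\Phi|U^\dagger HU|\Phi\rangle$, with

$$U=e^{\sigma}\quad\text{(Trotter-free)},\qquad U=\Big[\prod_\mu e^{t_\mu\kappa_\mu/M}\Big]^M\quad(M\text{ slices}).\tag{2}$$

More generally, a circuit is any fixed sequence of gates $e^{w t_\mu\kappa_\mu}$ whose weights $w$ sum to one for each $\mu$. This covers Pauli-string Trotterizations that keep the commuting strings of each excitation together. With LMOs, the circuit of a monomer is obtained by deleting all gates that are not internal to it.

Let $U_s$ be the part of the circuit applied before position $s$. Let ${\rm Av}_\mu$ be the sum, with weights $w$, over the positions of the gates of type $\mu$. In the Trotter-free case, $U_s=e^{s\sigma}$ and ${\rm Av}_\mu=\int_0^1ds$. An exactly exponentiated block within a circuit is treated in the same way. Then $\partial_\mu U=U\,{\rm Av}_\mu[U_s^\dagger\kappa_\mu U_s]$, and

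$$\partial_\mu E=2\,{\rm Av}_\mu\langle\rho|U_s^\dagger\kappa_\mu U_s|\Phi\rangle,\qquad \rho=(U^\dagger HU-E)\Phi .\tag{3}$$

The residual $\rho$ is orthogonal to $\Phi$.

### 2.3. Order counting

We use the Møller–Plesset partition $H=F+\lambda W$, omitting a constant. The Fock operator $F$ conserves the excitation rank, and $F\Phi=E_0\Phi$. We assume that $F-E_0$ is positive definite on the excited determinants, with inverse $R$. The operator $W$ is two-body and normal-ordered, so $W\Phi$ contains only doubles. The projector on rank $k$ is $P_k$.

At $\lambda=0$, the point $t=0$ is a minimum with Hessian $2(F-E_0)$. By the implicit function theorem, it continues to an analytic branch $t(\lambda)=O(\lambda)$. For small $\lambda$, this is the only stationary point, and the minimum, in a fixed ball around zero. We call it the *principal solution*.

For any of the above ansatzes and any $t=O(\lambda)$,

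$$P_k\rho=O(\lambda^{k-1}).\tag{4}$$

To see this, expand $U^\dagger HU$ in nested commutators. A commutator with $\kappa_\mu$ turns an $m$-body operator into an operator that is at most $(m+1)$-body. The terms of total degree $m$ in $(t,\lambda)$ are therefore at most $(m+1)$-body, and they raise the rank by at most $m+1$.

## 3. Results and discussion

### 3.1. Exact criterion with LMOs

With LMOs, the product of the monomer solutions belongs to the composite ansatz and has an additive energy. It need not be stationary, however. The relevant excitations are $X_\alpha^AX_\beta^B$ with $A\ne B$, which we call *dispersion excitations*. For each monomer, define

$$r_\alpha(s)=\langle\rho|U_s^\dagger\kappa_\alpha U_s|\Phi\rangle,\qquad \gamma_\alpha(s)=\langle\Phi|U_s^\dagger X_\alpha U_s|\Phi\rangle .\tag{5}$$

**Result 1.** *At a product of stationary monomer solutions, for any correlation strength, the only gradient components that can be nonzero are those of the dispersion excitations:*

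$$g_{\alpha\beta}=2\,{\rm Av}_{\alpha\beta}\big[r^A_\alpha(s)\gamma^B_\beta(s)+\gamma^A_\alpha(s)r^B_\beta(s)\big].\tag{6}$$

*If all dispersion gates precede all singles, the product is stationary, and the principal energy is exactly additive for any number of monomers.*

*Proof.* At the product point, $U_s$ factorizes and $\rho=\sum_A\rho_A\otimes\Phi_{\rm rest}$. An excitation that changes the electron number of a monomer gives zero in Eq. (3). An excitation within one monomer gives the monomer gradient, which is zero. Only dispersion excitations remain.

Insert $\kappa_\mu=X_\alpha X_\beta-X_\alpha^\dagger X_\beta^\dagger$ into Eq. (3). The states are real, so $X_\beta$ and $X_\beta^\dagger$ both have the expectation value $\gamma_\beta^B(s)$. The term containing $\rho_A$ thus gives $r_\alpha^A\gamma_\beta^B$, and the term containing $\rho_B$ gives $\gamma_\alpha^Ar_\beta^B$. Any other monomer $C$ contributes nothing, since $\rho_C\perp\Phi_C$.

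If no single has been applied before $s$, each $U_s\Phi_A$ contains only even ranks, so $\gamma(s)=0$. The product of the principal solutions is then stationary. By uniqueness, it is the principal solution of the composite. ∎

Whenever Eq. (6) is nonzero, an arbitrarily small dispersion amplitude lowers the energy below $E_A+E_B$. In Trotter-free UCCSD, monomer stationarity gives only $\int_0^1r_\alpha\,ds=0$, which does not imply $\int_0^1r_\alpha\gamma_\beta\,ds=0$.

Equation (6) also explains why the H₄ test of Ref. [4] was passed. The orbitals there are fixed by point-group symmetry, and no single excitation is totally symmetric. Hence $\gamma(s)=0$ for a symmetric solution, and the test cannot detect this error.

### 3.2. Leading error and relation with the number of Trotter slices

For each monomer, define the first-order doubles operator $D$, the second-order singles $S_\alpha$, and the triples vector $Z$ by

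$$D\Phi=-RW\Phi,\qquad \sum_\alpha S_\alpha X_\alpha\Phi=-RP_1WD\Phi,\qquad Z=P_3WD\Phi .\tag{7}$$

We also set

$$c_\alpha=-\tfrac12\langle Z|[[X_\alpha^\dagger,D],D]|\Phi\rangle,\qquad \Theta=\sum_{\alpha\beta}\big(c^A_\alpha S^B_\beta+S^A_\alpha c^B_\beta\big)X^A_\alpha X^B_\beta\Phi .\tag{8}$$

A slice is *block-ordered* if the intramonomer singles, the intramonomer doubles, and the dispersion gates form three consecutive blocks. The order within each block and the positions of the other gates are arbitrary.

**Result 2.** *With LMOs, the principal energies of every circuit satisfy $\delta_{AB}=O(\lambda^{12})$. For Trotter-free UCCSD and for $M$ block-ordered slices,*

$$\delta_{AB}=-C^2\langle\Theta|R|\Theta\rangle\,\lambda^{12}+O(\lambda^{13}).\tag{9}$$

*In the Trotter-free case $C=1/12$, and otherwise $C$ is given in TABLE I. There are three-electron monomers with $\Theta\ne0$.*

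**TABLE I.** Coefficient $C$ in Eq. (9). Blocks are listed in the order of application.

| Order within a slice | $12M^3C$ | $C$ at $M=1$ |
|---|---|---|
| singles, doubles, dispersion | $(M+1)(M^2+6M-1)$ | 1 |
| doubles, singles, dispersion | $(M-1)(M+1)^2$ | 0 |
| doubles, dispersion, singles | $(M-1)(M+1)^2$ | 0 |
| singles, dispersion, doubles | $(M-1)^2(M+1)$ | 0 |
| dispersion, singles, doubles | $(M-1)^2(M+1)$ | 0 |
| dispersion, doubles, singles | $(M-1)(M^2-6M-1)$ | 0 |

*Proof.* (i) *Monomer amplitudes.* We have $U_s^\dagger\kappa_\mu U_s\Phi=\tau_\mu\Phi+O(\lambda)$. Stationarity and Eq. (4) then give $(P_1+P_2)\rho=O(\lambda^3)$. At first order, this condition yields $T=\lambda D+O(\lambda^2)$.

At second order, terms built only from $F$ and doubles have even rank, as does $(D-D^\dagger)W\Phi$. The odd-rank part of $\rho^{(2)}$ is therefore that of $(F-E_0)T_1^{(2)}\Phi+WD\Phi$. Consequently,

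$$t_\alpha=\lambda^2S_\alpha+O(\lambda^3),\qquad P_3\rho=\lambda^2Z+O(\lambda^3).$$

(ii) *The functions $r$ and $\gamma$.* Let $D_s$ be the part of $D$ applied before $s$. The first-order term of $U_s^\dagger\kappa_\mu U_s\Phi$ is $\lambda[\kappa_\mu,D_s-D_s^\dagger]\Phi$. Because excitations commute, any commutator $[\kappa_\mu,\kappa_\nu]$ raises the rank by at most one. Thus the components of $U_s^\dagger\kappa_\mu U_s\Phi$ with rank three or more are $O(\lambda^2)$. Stationarity now gives the stronger bound $(P_1+P_2)\rho=O(\lambda^4)$.

For a single $\alpha$, a triple can arise at order $\lambda^2$ only by commuting $-X_\alpha^\dagger$ with two double excitations. This double commutator is symmetric in the two excitations, so

$$P_3U_s^\dagger\kappa_\alpha U_s\Phi=-\tfrac12\lambda^2[[X_\alpha^\dagger,D_s],D_s]\Phi+O(\lambda^3).$$

Let $c_\alpha(s)$ be $c_\alpha$ with $D_s$ replacing $D$ in the commutator. Using Eq. (4) for the higher ranks, we obtain

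$$r_\alpha(s)=\langle\rho|X_\alpha\Phi\rangle+\lambda^4c_\alpha(s)+O(\lambda^5).$$

The condition ${\rm Av}_\alpha r_\alpha=0$ fixes the first term. The function $\gamma_\beta$ is odd in the singles amplitudes, by rank parity. If $f_\beta(s)$ is the fraction of the single $\beta$ applied before $s$, then

$$r_\alpha(s)=\lambda^4\big[c_\alpha(s)-{\rm Av}_\alpha c_\alpha(\cdot)\big]+O(\lambda^5),\qquad \gamma_\beta(s)=\lambda^2f_\beta(s)S_\beta+O(\lambda^3).\tag{10}$$

Hence $g=O(\lambda^6)$ for every circuit.

(iii) *Averages.* In the Trotter-free case, $f_\beta(s)=s$ and $c_\alpha(s)=s^2c_\alpha$. Equation (6) becomes $g=2C\lambda^6\Theta+O(\lambda^7)$, with

$$C=\int_0^1s\big(s^2-\tfrac13\big)ds=\tfrac1{12}.$$

For block-ordered slices, let $p$, $q$, and $q'$ equal one if, respectively, singles precede dispersion, doubles precede dispersion, and doubles precede singles. Otherwise let them equal zero. In slice $m=0,\dots,M-1$, the dispersion gates see $f_\beta=(m+p)/M$ and $D_s=(m+q)D/M$. The singles see $D_s=(m+q')D/M$. The same expression for $g$ follows, with

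$$C=\frac{\overline{(m+p)(m+q)^2}-\overline{(m+p)}\;\overline{(m+q')^2}}{M^3}=\frac{(M^2-1)(M-1+2q)+6M(q-q')(M-1+2p)}{12M^3}.\tag{11}$$

The bars denote averages over $m$, which has mean $(M-1)/2$, variance $(M^2-1)/12$, and zero third central moment. This gives TABLE I.

(iv) *Relaxation.* The dimer Hessian is $2(F-E_0)+O(\lambda)$. The principal solution therefore lies within $O(\lambda^6)$ of the product point, and

$$\delta_{AB}=-\tfrac14\langle g|R|g\rangle+O(\lambda^{13}).$$

This proves the general bound and Eq. (9).

(v) *Example.* Take three occupied spin orbitals $i_k$ and three virtual spin orbitals $a_k$. Let $X_k$ excite $i_k\to a_k$, let $x_k=X_k+X_k^\dagger$, and let $n_k$ be the occupation of $a_k$. Set

$$F=\sum_kn_k,\qquad W=-\sum_{k<l}x_kx_l-\sum_{k\ne l}n_kx_l .\tag{12}$$

This $W$ is two-body and normal-ordered, and $D=\frac12\sum_{k<l}X_kX_l$. The odd-rank part of $WX_1X_2\Phi$ is $-(X_1+X_2+2X_1X_2X_3)\Phi$. Summing over the three pairs gives $S_k=1$ and $Z=-3X_1X_2X_3\Phi$. Since $D^2\Phi=0$,

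$$[[X_1^\dagger,D],D]\Phi=-2DX_1^\dagger D\Phi=-X_1X_2X_3\Phi ,$$

so $c_k=-3/2$. Singles $i_k\to a_l$ with $k\ne l$ have $S=c=0$, because $H$ conserves the electron number of each pair $(i_k,a_k)$.

For two such monomers, $\Theta=-3\sum_{k,l}X_k^AX_l^B\Phi$ and $\langle\Theta|R|\Theta\rangle=81/2$. In particular, Trotter-free UCCSD gives

$$E_{AB}-2E_A=-\tfrac{9}{32}\lambda^{12}+O(\lambda^{13}).\tag{13}$$

∎

Every entry of TABLE I is nonzero for every integer $M\ge2$. Adding slices can therefore destroy a size-consistency that is exact at $M=1$. Extrapolation to $M\to\infty$ leads to $C=1/12$ and does not restore it.

### 3.3. Largest possible error

The twelfth-order term is small for weak correlation. The global variational minimum is not protected in this way.

**Result 3.** *Let $A$ be any molecule with at least two occupied and two virtual spin orbitals, and let $E_A^{\rm FCI}$ be its full configuration interaction (FCI) energy. Let $B$ be a one-electron system with at least two orbitals, such as a hydrogen atom in a double-zeta basis. For every $\varepsilon>0$ and every sufficiently large $N_B$, Trotter-free UCCSD for $A$ together with $N_B$ noninteracting copies of $B$ satisfies*

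$$\inf_tE(t)-N_BE_B<E_A^{\rm FCI}+\varepsilon .\tag{14}$$

*The same holds for Eq. (2) with LMOs and any ordering, once $M$ is large enough.*

The proof is given in the Supplementary Materials. The singles of each spectator $B$ rotate it through a closed loop back to its ground state. Through the dispersion amplitudes, many such spectators act on $A$ as an orbital rotation that varies with $s$. This rotation, together with one fixed double excitation, can prepare any state of $A$.

UCCSD is exact for $B$. If the FCI ground state of the composite involves no charge transfer, the left side of Eq. (14) is at least $E_A^{\rm FCI}$, so it converges to this value. The size-consistency error then tends to $E_A^{\rm FCI}-E_A^{\rm UCCSD}$. Its magnitude is the entire UCCSD error of $A$, which is the most that the variational principle allows. Globally minimized UCCSD is thus size-consistent for $A$ with arbitrary spectators only if it is already exact for $A$.

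### 3.4. Circuits with size-consistency and high-order orbital-invariance

We call one pass through a set of gates, in any fixed order, a *sweep*. Consider $U=U_1U_2$, where $U_2$ contains all doubles and $U_1$ is one final sweep of singles.

In **circuit (a)**, $U_2$ is one sweep. This is the ordering of Ref. [11], and it has the same gates as Eq. (2) with $M=1$.

In **circuit (b)**, $U_2=Q(w_2)Q(w_1)$. Here $Q(w)$ is a sweep of doubles with angles $wt_\mu/2$, followed by the same sweep in reverse. The weights satisfy

$$w_1+w_2=1,\qquad w_1^4+2w_1w_2^3+w_2^4=0 .\tag{15}$$

Thus $y=w_1/w_2$ is the real root of $y^3-y^2+y+1=0$, which gives $w_1\approx-1.1915$ and $w_2\approx2.1915$.

**Result 4.** *With LMOs, the principal energies of both circuits are exactly additive. With any choice of occupied and virtual orbitals, they equal $E^{\rm ref}+O(\lambda^7)$ for (a) and $E^{\rm ref}+O(\lambda^9)$ for (b), where $E^{\rm ref}$ is exactly orbital-invariant and additive.*

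*Proof.* The first statement follows from Result 1.

(i) *Reference energy.* Let $E^{\rm ref}$ be the principal energy of $e^{\sigma_1}e^{\sigma_2}\Phi$, which is Trotter-free orbital-optimized UCC doubles [12]. This family is unchanged by rotations within the occupied and virtual spaces. We may therefore evaluate $E^{\rm ref}$ with LMOs, where it is additive by Result 1.

Near $\Phi$, the family $U_1e^{\sigma_2}\Phi$ is the same family. Indeed, the orbital rotation $U_1$ factorizes as $e^{\sigma_1'}G$, where $\sigma_1'=\sigma_1+O(t^2)$ and $G$ preserves both spaces. Moreover, $Ge^{\sigma_2}\Phi=e^{G\sigma_2G^\dagger}\Phi$.

(ii) *Change of amplitudes.* In the remainder of the proof, $t$ denotes the doubles amplitudes. By the implicit function theorem, there is an analytic, locally invertible map $t\mapsto t'$ such that

$$e^{-\sigma_2(t')}U_2(t)\Phi=\Phi+\chi,\qquad P_2\chi=0 .$$

Let $N_v$ count the electrons in virtual orbitals. Conjugation by $e^{i\pi N_v/2}$ reverses the sign of every doubles generator. By uniqueness, $t'$ is then odd in $t$, so $t'=t+O(t^3)$. It also follows that the terms of degree $k$ in $\chi$ have rank congruent to $2k$ modulo 4.

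Write $e^{-\sigma_2(t')}U_2=\exp(\Omega_2+\Omega_3+\cdots)$, where $\Omega_k$ is real, antisymmetric, and of degree $k$. Since excitations commute, $\Omega_2$ conserves the rank, $\Omega_3$ changes it by $\pm2$, and $\Omega_4$ changes it by $0$ or $\pm4$. Antisymmetry gives $\Omega_2\Phi=0$, and $P_2\chi=0$ gives $\Omega_3\Phi=0$. Hence

$$\chi=P_4\Omega_4\Phi+O(t^5).\tag{16}$$

(iii) *Circuit (a).* Let $\rho$ be the residual of $U_1e^{\sigma_2(t')}$. The energies of the two states differ by

$$2\langle\rho|\chi\rangle+O(\|\chi\|^2).\tag{17}$$

Only ranks four and higher contribute to the first term. For amplitudes $O(\lambda)$, Eqs. (4) and (16) bound the difference by $O(\lambda^7)$. Evaluating each family at the image of the minimizer of the other gives the same bound for the two minima.

(iv) *Circuit (b).* A symmetric step has the expansion $\log Q(w)=w\sigma_2+w^3\Gamma+O(t^5)$. Here $\Gamma=\Gamma_+-\Gamma_+^\dagger$ is cubic in $t$, and $\Gamma_+$ raises the rank by two. The Baker–Campbell–Hausdorff formula gives

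$$\log U_2=\sigma_2+a\Gamma+b[\sigma_2,\Gamma]+O(t^5),\qquad a=w_1^3+w_2^3,\quad b=\tfrac12w_1w_2(w_1^2-w_2^2).$$

Let $\Gamma_0$ be the pure double excitation with $\Gamma_0\Phi=\Gamma_+\Phi$. Then $\sigma_2(t')=\sigma_2+a(\Gamma_0-\Gamma_0^\dagger)+O(t^5)$, and

$$\Omega_4=b[\sigma_2,\Gamma]-\tfrac a2[\sigma_2,\Gamma-\Gamma_0+\Gamma_0^\dagger].$$

Because $[T_2,\Gamma_0]=0$, we obtain $P_4\Omega_4\Phi=(b-a/2)[T_2,\Gamma_+]\Phi$. This vanishes, since Eq. (15) gives

$$a-2b=(w_1+w_2)a-2b=w_1^4+2w_1w_2^3+w_2^4=0 .$$

Thus $\chi=O(t^5)$, and the rank rule in (ii) gives $P_4\chi=O(t^6)$. By Eq. (4), rank four contributes $O(\lambda^9)$ to Eq. (17), and all other terms are $O(\lambda^{10})$. The minima are compared as in (iii). ∎

Circuit (b) uses four sweeps of doubles, whereas the standard fourth-order composition [13] uses six. The saving arises because the optimized amplitudes absorb part of the Trotter error, an effect seen numerically in Ref. [14]. The change of amplitudes plays the role of processing in geometric integration [15]. Since the weights exceed one in magnitude, the gain in order need not reduce the error for strongly correlated systems.

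## 4. Summary

We have shown that neither orbital localization nor removal of the Trotter error makes variational UCCSD size-consistent. The exact obstruction is Eq. (6), which vanishes by symmetry in the H₄ test of Ref. [4]. In general, it produces a distance-independent attraction at twelfth order. For the global minimum with many spectators, the violation reaches the full UCCSD error of the molecule.

Applying all singles once, after all doubles, makes the principal energy exactly additive with LMOs. With delocalized orbitals, the same circuit is size-consistent and orbital-invariant through sixth order. The four-sweep circuit of Eq. (15) extends this to eighth order.

No simulations were performed, so the size of Eq. (9) in real molecules remains to be evaluated. Result 3 uses large amplitudes and the full spin-orbital pool, and a local optimizer is not expected to find its states. Result 4 concerns the principal solution and does not exclude lower minima far from it. Orderings that interleave the Pauli strings of different excitations are outside our analysis.

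## Supplementary Materials: proof of Result 3

Let $A$ have $n\ge2$ electrons in $N\ge n+2$ spin orbitals. Its real FCI space has dimension $d=\binom Nn\ge6$. Step S1 is a form of the known universality of one- and two-body generators [16], proved here for completeness. Step S2 uses the standard semigroup argument of control theory [17].

### S1. Generators

*Claim.* The operators $K_{pq}=a_p^\dagger a_q-a_q^\dagger a_p$ and one doubles generator together generate $\mathfrak{so}(d)$.

The generated Lie algebra is invariant under the orbital rotations $SO(N)$, which realize every permutation up to signs. It therefore contains $a_p^\dagger a_qa_r^\dagger a_s-{\rm h.c.}$ for any four distinct indices, and hence

$$[K_{rs},\,a_p^\dagger a_qa_r^\dagger a_s-{\rm h.c.}]=(n_r-n_s)K_{pq}.$$

The operator $K_{pq}$ acts only when exactly one of $p,q$ is occupied. Summing over $r\notin\{p,q\}$ thus gives $[n-1-(N-2)n_s]K_{pq}$, so the algebra contains $n_sK_{pq}$.

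Write $n_J=\prod_{j\in J}n_j$. For distinct $p,q,r$ outside $J\cup\{s\}$,

$$[n_JK_{pr},\,n_sK_{rq}]=n_Jn_sK_{pq}.$$

Because $N\ge n+2$, a spare index $r$ exists whenever $|J\cup\{s\}|\le n-1$. By induction, the algebra contains $n_JK_{pq}$ for $|J|=n-1$. This operator generates the plane rotation between the determinants $J\cup\{p\}$ and $J\cup\{q\}$. Single replacements connect all determinants, so these rotations generate $\mathfrak{so}(d)$.

### S2. Control by a sine series

*Claim.* Every $G\in SO(d)$ is approximated arbitrarily well by the propagator over $0\le s\le1$ of $Y+u(s)$, for a suitable constant UCCSD generator $Y$ of $A$ and a finite sum

$$u(s)=\sum_{\ell=1}^Lz_\ell\sin(2\pi m_\ell s)\,\kappa_{\alpha_\ell}.\tag{S1}$$

Here the $m_\ell$ are positive integers and the $\alpha_\ell$ are singles of $A$.

Suppose $u(1-s)=-u(s)$, and let $h_\pm$ be the propagators of $\pm Y+u(s)$ over $[0,\frac12]$. The substitution $s\to1-s$ shows that the propagator of $Y+u(s)$ over $[\frac12,1]$ is $h_-^{-1}$. The full propagator is $h_-^{-1}h_+$, so it suffices to approximate $(h_+,h_-)=(G,1)$.

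Let $\kappa_1$ and $\kappa_2$ generate $i\to a$ and $ij\to ab$, and put $Y_0=\kappa_1+\kappa_2$. Consider all pairs of propagators of $\pm Y_0+u$, for arbitrary durations and arbitrary piecewise constant $u$ in the span of the singles generators. Their closure is a closed subsemigroup of the compact group $SO(d)\times SO(d)$, and is therefore a Lie subgroup. Let $\mathfrak l$ be its Lie algebra.

Taking $u=0$ gives $(Y_0,-Y_0)\in\mathfrak l$. Short strong pulses give $(\kappa_\alpha,\kappa_\alpha)\in\mathfrak l$, and their commutators give all $(K_{pq},K_{pq})$. Hence $\mathfrak l$ is invariant under simultaneous orbital rotations of its two components.

The rotation that changes the signs of orbitals $i$ and $b$ reverses $\kappa_1$ and preserves $\kappa_2$. Thus $(\kappa_1,-\kappa_1)$ and $(\kappa_2,-\kappa_2)$ belong to $\mathfrak l$ separately. Adding $(\kappa_1,\kappa_1)$ shows that $(\kappa_1,0)\in\mathfrak l$.

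By S1, the first components of $\mathfrak l$ fill $\mathfrak{so}(d)$. The set $\{x:(x,0)\in\mathfrak l\}$ is then a nonzero ideal of $\mathfrak{so}(d)$, which is simple for $d\ge5$. It is therefore the whole algebra, and $(G,1)$ lies in the closure.

Finally, rescale the duration to $\frac12$, which replaces $Y_0$ by a multiple $Y$. The functions $\sin(2\pi ms)$ are complete in $L^2[0,\frac12]$ and odd about $s=\frac12$. Propagators are continuous in the $L^1$ norm of $u$, so a finite sum (S1) suffices.

### S3. Realization by spectators

Choose $G$ to map $\Phi_A$ to a real FCI ground state. By S2, we can fix $Y$ and $u$ such that the solution of $\psi'=(Y+u)\psi$ with $\psi(0)=\Phi_A$ has final energy below $E_A^{\rm FCI}+\varepsilon/2$. Put $z=\sum_\ell|z_\ell|$.

Assign $\nu$ spectators to each term $\ell$, and give any further spectators zero amplitudes. For spectator $j$, let $|0\rangle$ be its ground orbital and $|1\rangle$ another eigenorbital. Put $X_j=|1\rangle\langle0|$ and $n_j=|1\rangle\langle1|$. On these two states, its Hamiltonian is $E_B+\Delta n_j$ with $\Delta\ge0$. The operator

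$$\sigma=Y+\sum_\ell\sum_{j\in\ell}\Big[\pi m_\ell(X_j-X_j^\dagger)+\frac{2z_\ell}{\nu}\big(X_{\alpha_\ell}X_j-{\rm h.c.}\big)\Big]\tag{S2}$$

is a UCCSD generator of the composite.

Let $U_B(s)$ be the rotation generated by the spectator singles alone. Since the $m_\ell$ are integers, $U_B(1)=\pm1$. With $\theta=\pi m_\ell s$,

$$U_B^\dagger X_jU_B=\tfrac12\sin2\theta+\xi_j,\qquad \xi_j=\cos^2\!\theta\,X_j-\sin^2\!\theta\,X_j^\dagger-\sin2\theta\,n_j .$$

The state $\varphi(s)=U_B(s)^\dagger e^{s\sigma}\Phi$ therefore obeys

$$\varphi'=(Y+u+\Xi)\varphi,\qquad \Xi=\sum_\ell\frac{2z_\ell}{\nu}\sum_{j\in\ell}\big(X_{\alpha_\ell}\xi_j-{\rm h.c.}\big).$$

Let $|\mathbf 0\rangle$ be the state with all spectators in $|0\rangle$. The vectors $\sum_{j\in\ell}\xi_j|\mathbf 0\rangle$ and $\sum_{j\in\ell}\xi_j^\dagger|\mathbf 0\rangle$ have norms $\sqrt\nu\cos^2\theta$ and $\sqrt\nu\sin^2\theta$. Hence $\|\Xi(\psi\otimes\mathbf 0)\|\le2z/\sqrt\nu$, and Duhamel's formula gives

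$$\|\varphi(1)-\psi(1)\otimes\mathbf 0\|\le2z/\sqrt\nu .\tag{S3}$$

The spectator energy needs a separate bound, because the number of spectators grows with $\nu$. Let $\mathcal N=\sum_jn_j$ and $J_\ell=\sum_{j\in\ell}X_j^\dagger$. The Cauchy–Schwarz inequality gives $\|J_\ell\varphi\|\le\sqrt{\nu\langle\mathcal N\rangle}$. Also, $[\mathcal N,\xi_j]=\cos^2\theta\,X_j+\sin^2\theta\,X_j^\dagger$. Thus

$$\frac{d\langle\mathcal N\rangle}{ds}=\langle[\mathcal N,\Xi]\rangle\le\sum_\ell\frac{4|z_\ell|}{\nu}\|J_\ell\varphi\|\le4z\sqrt{\langle\mathcal N\rangle/\nu}.$$

Since $\langle\mathcal N\rangle=0$ initially, its final value is at most $4z^2/\nu$. Together with Eq. (S3), this yields

$$E-N_BE_B<E_A^{\rm FCI}+\frac\varepsilon2+\frac{4z\|H_A\|}{\sqrt\nu}+\frac{4z^2\Delta}{\nu}.$$

Equation (14) follows for large $\nu$ and all $N_B\ge L\nu$. For the fixed amplitudes of Eq. (S2), the Trotter product converges to $e^\sigma$ as $M\to\infty$ in every ordering. This proves the Trotterized statement. ∎
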